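\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aco}{aco}

\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Monotone shadows and holes in the Minkowski sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minkowski sum, star-shaped set, separation by translation}
\subjclass[2020]{52A30, 52A20, 52C45}

\begin{abstract}
We give a criterion for Minkowski sums of compact sets in $\R^d$ to have no holes: each summand should be able to slide inside every shadow that it casts from a point. This property is preserved by Minkowski addition and makes a polyhedron contractible. It is the weakest condition that survives addition, excludes holes, and admits all star-shaped sets. For simple polygons it reduces to Karasev's angular condition. The proof rests on the fact that two disjoint sets with this property can be separated by a single translation.
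\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $d\ge 2$, and $K, L, P, Q, S$ denote nonempty compact subsets of $\R^d$.

\begin{defn}
The \emph{Minkowski sum} $K+L$ consists of all points $a+b$ with $a\in K$ and $b\in L$. A \emph{hole} of a compact set is a bounded connected component of its complement.
\end{defn}

A hole of $K+(-L)$ is a set of positions in which a translate of $L$ misses $K$ but is locked by it. Such positions cannot be reached by sliding one body around the other, and so they need separate treatment in packing and motion planning~\cite{bhkw}. In space they can be numerous: the sum of a convex body and an $n$-point set in $\R^3$ may have on the order of $n^3$ holes~\cite{acdg}. It is therefore natural to look for a condition that is checked on each summand separately, is inherited by sums, and excludes holes. Smallness of a metric measure of non-convexity, such as the Hausdorff distance to the convex hull or the volume deficit (see the survey~\cite{fmmz}), does not exclude them.

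One such condition is evident in every dimension: sums of star-shaped sets are star-shaped. Accordingly, two disjoint star-shaped sets can be separated by a translation, see~\cite{daw, tou}. In the plane, two disjoint monotone polygons can also be separated in this way~\cite{te}, and Karasev~\cite{kar} found a condition that covers both kinds of polygons. For a simple polygon $K$ let $\aco K\le 0$ be the least total rotation of an arc of its anticlockwise oriented boundary. He proved that if $\aco K, \aco L>-\pi$, then $K+L$ is a simple polygon and $\aco(K+L)\ge\min\{\aco K,\aco L\}$. The same bound on the backward rotation describes the close-to-convex domains of Kaplan~\cite{kap}.

The arguments of~\cite{kar} depend on the cyclic order of the boundary, and in space it does not help that the tangent rotates little. For example, put $f(s)=s^3-s$ and consider the plane arcs
$$
Z=\{(s,f(s),0) : |s|\le 2\},\qquad U=\{(t,0,t^2) : |t|\le 2\}.
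$$
Since $f(x-t)-f(x+t)=2t(1-t^2-3x^2)$, the set $\{(x,y,t^2) : t>0,\ f(x+t)<y<f(x-t)\}$ is a hole of $Z+U$. The hole persists when we squeeze the last two coordinates, which makes both arcs almost straight. Another failure of this type, for sets connected by coordinatewise monotone paths, is given in~\cite{bss}.

Here we find a criterion that works in all dimensions. Place a source of light at a point outside $K$, and consider the shadow of $K$, including $K$ itself. We call $K$ \emph{shadow-monotone} if for every position of the source one can translate $K$ along some ray without leaving this shadow; the formal definition is in Section~\ref{definitions}. By a polyhedron we mean a finite union of convex polytopes. Our main theorem is the following.

\begin{thm}
\label{main}
If $K, L\subset\R^d$ are shadow-monotone, then so is $K+L$. Every shadow-monotone set has no holes and has arbitrarily small neighborhoods diffeomorphic to a closed ball. In particular, the sum of any number of shadow-monotone polyhedra is contractible.
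\end{thm}

The condition is not only sufficient but also necessary, in the following sense.

\begin{thm}
\label{sharp}
The following properties of a compact set $K\subset\R^d$ are equivalent:

1) $K$ is shadow-monotone;

2) $K$ has no holes, and the shadow condition holds for all sufficiently distant sources;

3) $K+S$ has no holes for every compact star-shaped set $S$.
\end{thm}

Thus, among the families of compact sets without holes that are closed under addition and contain the star-shaped sets, there is a largest one, and it consists of the shadow-monotone sets. In every dimension it contains polyhedra that are not star-shaped, and for fixed $d$ the membership of a polyhedron can be decided in polynomial time (Section~\ref{examples}). In the plane we recover the angular condition, together with its limiting case.

\begin{thm}
\label{plane}
A simple polygon $K$ is shadow-monotone if and only if $\aco K\ge-\pi$.
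\end{thm}

So Theorem~\ref{main} extends the topological part of Karasev's theorem to $\R^d$. We do not extend his numerical inequality; an example in Section~\ref{examples} shows that its direct analogue is false in $\R^3$.

All three theorems depend on the following separation theorem.

\begin{thm}
\label{sep}
Let $P, Q\subset\R^d$ be disjoint shadow-monotone sets. Then there is a unit vector $w$ such that
$$
(P+tw)\cap Q=\emptyset\quad\text{for all } t\ge 0.
$$
\end{thm}

To prove it, we find by a topological argument a line along which $P$ slides when lit from one end and $Q$ slides when lit from the other (Section~\ref{axis}). Then we show that any obstacle to the motion could be pushed onto this line, where there is none (Section~\ref{overhangs}).

\section{Definition of shadow monotonicity}
\label{definitions}

\begin{defn}
The \emph{shadow} of $K$ from a point $o\notin K$ is the closed set
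$$
K_o=\{z : [o,z]\cap K\ne\emptyset\}=\{o+\lambda(y-o) : y\in K,\ \lambda\ge 1\}.
$$
\end{defn}

\begin{defn}
The \emph{sliding cone} of $K$ at $o\notin K$ is
$$
W_K(o)=\{w\in\R^d : K+tw\subseteq K_o\ \text{ for all } t\ge 0\}.
$$
\end{defn}

The homotheties with center $o$ and ratio $\lambda\ge1$ map $K_o$ into itself. Hence $w\in W_K(o)$ if and only if $K_o+tw\subseteq K_o$ for all $t\ge0$.

\begin{defn}
The set $K$ satisfies the \emph{shadow condition} at $o$ if $W_K(o)\neq\{0\}$. It is \emph{shadow-monotone} if this holds for every $o\notin K$.
\end{defn}

These notions are invariant under affine isomorphisms. If $K$ is star-shaped with center $p$, then $p-o\in W_K(o)$, because for $y\in K$ the segment from $o$ to $y+t(p-o)$ passes through $(y+tp)/(1+t)\in K$. So star-shaped sets are shadow-monotone.

For a vector $u$ put
$$
h_u(x)=\dist([x,x+u],K).
$$
This is a $1$-Lipschitz function of $x$, and $h_0$ is the distance to $K$.

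\begin{lem}
\label{cone}
a) Each $W_K(o)$ is a convex cone, and the set of pairs $(o,w)$ with $w\in W_K(o)$ is closed in $(\R^d\setminus K)\times\R^d$.

b) If $0\ne w\in W_K(o)$, then the ray from $o$ in direction $w$ meets $K$, and the ray in direction $-w$ does not. In particular, $W_K(o)$ contains no line.

c) If $w\in W_K(o)$, then $h_u(o-tw)\ge h_u(o)$ for all $u$ and all $t\ge0$.
\end{lem}

\begin{proof}
a) The translations that map $K_o$ into itself form a semigroup, which gives convexity. For fixed $y\in K$ and $t\ge 0$ the condition $[o,y+tw]\cap K\neq\emptyset$ is closed in $(o,w)$.

b) Fix $y\in K$, choose a point of $K$ on $[o,y+tw]$, and let $t\to\infty$. A limit of these points lies in $K$ and on the first ray. If $o-tw\in K$ with $t\ge0$, then $o\in K_o$, that is $o\in K$, which is false.

c) We may assume $h_u(o)>0$. The open $h_u(o)$-neighborhood $C$ of $[o,o+u]$ is convex, contains $o$, and misses $K$. Therefore it misses $K_o\supseteq K+tw$, and $C-tw$ misses $K$.
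\end{proof}

\begin{defn}
A nonzero vector $\nu$ is a \emph{normal} of a closed set $A$ at $z\in A$ if, for some $s>0$, the point $z$ is a nearest point of $A$ to $z+s\nu$.
\end{defn}

The first part of the next lemma is the invariance criterion of Nagumo and Bony, in the simple case of a constant vector field.

\begin{lem}
\label{normals}
A vector $w$ lies in $W_K(o)$ if and only if $\langle\nu,w\rangle\le0$ for every normal $\nu$ of $K_o$. Every normal $\nu$ of $K_o$ is a normal of $K$ at some point $y$ such that
\begin{equation}
\label{visible}
[o,y]\cap K=\{y\}\quad\text{and}\quad\langle\nu,o-y\rangle\ge0.
\end{equation}
\end{lem}

\begin{proof}
If $K_o$ contains a ray with origin $z$ and direction $w$, then $\langle\nu,w\rangle\le0$ for every normal $\nu$ at $z$. This gives necessity. Conversely, suppose the inequalities hold, take $y\in K$, and put $g(t)=\dist(y+tw,K_o)^2$. If $z$ is a nearest point of $K_o$ to $x=y+tw$, then for $s>0$
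$$
g(t+s)\le|x-z+sw|^2\le g(t)+s^2|w|^2.
$$
Summing over arbitrarily fine partitions of $[0,t]$, we get $g(t)\le g(0)=0$.

Now let $\nu$ be a normal of $K_o$ at $z$, and let $y$ be the first point of $K$ on $[o,z]$. The homothety with center $o$ taking $y$ to $z$ maps $K$ into $K_o$, so $\nu$ is a normal of $K$ at $y$. The ray from $z$ in direction $y-o$ lies in $K_o$, so $\langle\nu,y-o\rangle\le0$.
\end{proof}

A sliding direction need not depend continuously on the source, and we shall use approximate selections in the sense of Cellina, see~\cite{ac}. Suppose that the shadow condition holds at all points of a compact set $X\subset\R^d\setminus K$. For $x\in X$ put
$$
F_K(x)=\conv\{w\in W_K(x) : |w|=1\}.
$$
By Lemma~\ref{cone}, this is a nonempty compact convex subset of $W_K(x)\setminus\{0\}$, and the graph of $F_K$ over $X$ is compact.

\begin{lem}
\label{selection}
There are smooth compactly supported vector fields $f_n$ on $\R^d$, vanishing on $K$ and bounded by $1$, with the following property: if $x_n\in X$ and $x_n\to x$ along a subsequence, then $\dist(f_n(x_n),F_K(x))\to0$ along this subsequence.
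\end{lem}

\begin{proof}
Cover $X$ by finitely many open balls that miss $K$, with centers $c_i\in X$ and radii less than $1/n$. Take smooth functions $\phi_i\ge0$ supported in these balls, with $\sum\phi_i\le1$ everywhere and $\sum\phi_i=1$ on $X$. Put $f_n=\sum\phi_iw_i$, where $w_i\in F_K(c_i)$. By compactness of the graph, any convex neighborhood of $F_K(x)$ contains $F_K(c)$ for all $c\in X$ close to $x$. Hence it contains $f_n(x_n)$ for large $n$.
\end{proof}

\section{The common axis of two sets}
\label{axis}

We first show that a ray in a sliding direction approaches the set steadily: it cannot pass close to the set and then move away before hitting it.

\begin{lem}
\label{approach}
Let $0\ne w\in W_K(o)$, and let $t_*>0$ be the first time at which $o+tw\in K$. Then $g(t)=\dist(o+tw,K)$ is non-increasing on $[0,t_*]$.
\end{lem}

\begin{proof}
Otherwise there is $b<t_*$ such that $\rho=\min_{[0,b]}g$ satisfies $0<\rho<g(b)$. Take $a\in[0,b]$ and $y\in K$ with $|y-o-aw|=\rho$. Since $y+(b-a)w\in K_o$, for some $\lambda\in(0,1]$ the point $o+\lambda(y+(b-a)w-o)$ lies in $K$. Its distance to $o+\lambda bw$ is $\lambda\rho$, so $g(\lambda b)\le\lambda\rho$. If $\lambda<1$ this contradicts the definition of $\rho$, and if $\lambda=1$ it contradicts $\rho<g(b)$.
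\end{proof}

\begin{defn}
Let $P$ and $Q$ lie strictly inside a sphere $\Sigma$. A chord $[o,o']$ of $\Sigma$, with unit vector $w$ directed from $o$ to $o'$, is a \emph{common axis} of the pair $(P,Q)$ if

1) $w\in W_P(o)$ and $-w\in W_Q(o')$;

2) going along the chord from $o$ to $o'$, we meet all its points in $Q$ before any of its points in $P$.
\end{defn}

\begin{lem}
\label{common-axis}
Let $P$ and $Q$ be disjoint sets without holes, lying strictly inside a sphere $\Sigma$. If both satisfy the shadow condition at every point of $\Sigma$, then they have a common axis.
\end{lem}

\begin{proof}
Let $\Sigma$ have center $0$ and radius $M$. Denote the closed $\epsilon$-neighborhoods of our sets by $P^\epsilon$ and $Q^\epsilon$. Since $P$ has no holes, we can cover $Q$ by finitely many closed balls missing $P$ and join each of them to infinity by a polygonal ray missing $P$. The same is true with $P$ and $Q$ interchanged. Hence we can fix $\epsilon>0$ such that each of $P^\epsilon$, $Q^\epsilon$ lies in the unbounded component of the complement of the other.

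For $o\in\Sigma$ and any unit vector $w$, the function
$$
t\mapsto\dist([o,o+tw],P)-\frac{\epsilon t}{4M}
$$
is positive at $0$ and strictly decreases to $-\infty$. Its only positive root $\tau$ depends continuously on $(o,w)$. Put $\sigma_P(o,w)=o+\tau w$. The segment from $o$ to $\sigma_P(o,w)$ misses $P$. If $w\in W_P(o)$, then $\tau<t_*\le 2M$, and Lemma~\ref{approach} gives
\begin{equation}
\label{stop}
\dist(\sigma_P(o,w),P)=\dist([o,o+\tau w],P)<\epsilon/2.
\end{equation}
Define $\sigma_Q$ in the same way.

Apply Lemma~\ref{selection} with $X=\Sigma$ to $P$ and to $Q$. For large $n$ the resulting fields do not vanish on $\Sigma$, and we normalize them to get continuous maps $a_n,b_n:\Sigma\to\mathbb S^{d-1}$. By Lemma~\ref{cone}(b) and compactness, for large $n$ they point strictly into $\Sigma$, so they have degree $\pm1$. By~\eqref{stop} and compactness, for large $n$ we also have
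$$
p_n(o):=\sigma_P(o,a_n(o))\in P^\epsilon,\qquad q_n(o'):=\sigma_Q(o',b_n(o'))\in Q^\epsilon
$$
for all $o,o'\in\Sigma$. Consider three maps $\Sigma\times\Sigma\to\mathbb S^{d-1}$:
$$
A(o,o')=a_n(o),\qquad B(o,o')=-b_n(o'),\qquad C(o,o')=\frac{p_n(o)-q_n(o')}{|p_n(o)-q_n(o')|}.
$$
We claim that $A=B=C$ at some point.

Let $\omega$ be the generator of $H^{d-1}(\mathbb S^{d-1};\mathbb Z_2)$. The restriction of $C$ to $\Sigma\times\{o'\}$ is null-homotopic, since $q_n(o')$ can be moved to infinity outside $P^\epsilon$. Its restriction to $\{o\}\times\Sigma$ is null-homotopic for the same reason. By the K\"unneth formula $C^*\omega=0$. On the open set $\{A\ne C\}$ the map $A$ is homotopic to $-C$, so $A^*\omega$ vanishes there. Similarly, $B^*\omega$ vanishes on $\{B\ne C\}$. If these two open sets covered $\Sigma\times\Sigma$, the product $A^*\omega\smile B^*\omega$ would be zero. But it is the top class of $\Sigma\times\Sigma$, because $a_n$ and $b_n$ have odd degrees. This proves the claim.

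Take such a point for every large $n$, and pass to a subsequence along which the points and the common values converge. We obtain $o,o'\in\Sigma$ and a unit vector $w$ with $w\in W_P(o)$, $-w\in W_Q(o')$, and
$$
p-q=sw,\quad\text{where } p=\sigma_P(o,w),\quad q=\sigma_Q(o',-w),\quad s\ge\dist(P^\epsilon,Q^\epsilon)>0.
$$
So $o,q,p,o'$ lie on one line with direction $w$. This line enters the ball at $o$ and leaves it at $o'$, and $q$ precedes $p$. The segment $[o,p]$ misses $P$, and $[q,o']$ misses $Q$. Hence the points of $Q$ on the chord precede $q$, and the points of $P$ follow $p$.
\end{proof}

\section{Elimination of overhangs}
\label{overhangs}

By definition, nothing on a common axis prevents $P$ from moving in the direction $w$. We now show that if the sources are distant enough, then nothing off the axis prevents it either.

\begin{lem}
\label{sweep}
Let $P$ and $Q$ lie in the unit ball centered at $0$, and let $\delta=\dist(P,Q)>0$. Suppose that they have a common axis $[o,o']$, with direction $w$, in the sphere with center $0$ and radius $M>2+16/\delta$. Then $(P+tw)\cap Q=\emptyset$ for all $t\ge0$.
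\end{lem}

\begin{proof}
Suppose that $q_0=p_0+tw$, where $p_0\in P$, $q_0\in Q$, and $t\ge0$. These points are not on the axis, by its second property. Let $H$ be the closed half-plane that contains them and is bounded by the line $oo'$. On $H$ we use as coordinates $z(x)=\langle x,w\rangle$ and the distance $r(x)$ to this line. The line meets $P$, so $z(o)=-m$ and $z(o')=m$ with $m\ge M-1$, and on $(P\cup Q)\cap H$ we have $|z|\le1$ and $r\le2$. The functions
$$
\alpha=\frac{r}{m+z},\qquad\beta=\frac{r}{m-z}
$$
are constant along the rays issuing from $o$ and from $o'$ respectively.

Call a pair of points $p\in P\cap H$, $q\in Q\cap H$ an \emph{overhang of level} $s\in[0,1]$ if
$$
\alpha(p)=s\alpha(p_0),\qquad\beta(q)=s\beta(q_0),\qquad z(p)\le z(q).
$$
The pair $(p_0,q_0)$ is an overhang of level $1$. There is no overhang of level $0$, since it would lie on the axis. By compactness there is an overhang $(p,q)$ of the least possible level $s>0$.

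Put $r_0=r(p_0)=r(q_0)$. Then
$$
r(p)=sr_0\,\frac{m+z(p)}{m+z(p_0)},\qquad r(q)=sr_0\,\frac{m-z(q)}{m-z(q_0)},
$$
and therefore
$$
|r(p)-r(q)|\le2\left(\frac{m+1}{m-1}-\frac{m-1}{m+1}\right)\le\frac{8}{M-2}<\frac\delta2.
$$
Since $|p-q|\ge\delta$, it follows that $z(q)-z(p)>\delta/2$.

The functions $t\mapsto\alpha(p+tw)$ and $t\mapsto\beta(q-tw)$ are continuous and strictly decreasing for $t\ge0$. So for some $s'\in(0,s)$ there are $t_1,t_2\in(0,\delta/4)$ with
$$
\alpha(p+t_1w)=s'\alpha(p_0),\qquad\beta(q-t_2w)=s'\beta(q_0).
$$
As $w\in W_P(o)$, the segment $[o,p+t_1w]\subset H$ contains a point $p'\in P$. As $-w\in W_Q(o')$, the segment $[o',q-t_2w]\subset H$ contains a point $q'\in Q$. We have $\alpha(p')=s'\alpha(p_0)$, $\beta(q')=s'\beta(q_0)$, and
$$
z(p')\le z(p)+t_1<z(q)-t_2\le z(q').
$$
Thus $(p',q')$ is an overhang of level $s'<s$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{sep}}
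\label{proof-sep}

If $K$ is shadow-monotone, then by Lemma~\ref{cone}(b) every point outside $K$ is the origin of a ray missing $K$. So $K$ has no holes, and it has property~2 of Theorem~\ref{sharp}.

We prove Theorem~\ref{sep} assuming only that $P$ and $Q$ have property~2. After scaling, they lie in the unit ball. Take a concentric sphere of radius $M>2+16/\dist(P,Q)$, so large that both sets satisfy the shadow condition on it. Lemma~\ref{common-axis} gives a common axis, and by Lemma~\ref{sweep} its direction is the required vector. \qed

\smallskip

In terms of sums this has the following meaning.

\begin{lem}
\label{no-holes}
If $K$ and $L$ have property~2 of Theorem~\ref{sharp}, then every point outside $K+L$ is the origin of a ray missing $K+L$. In particular, $K+L$ has no holes.
\end{lem}

\begin{proof}
If $x\notin K+L$, then the sets $P=K$ and $Q=x-L$ are disjoint and have property~2. The relation $(P+tw)\cap Q=\emptyset$ says that $x-tw\notin K+L$.
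\end{proof}

\section{Proof of Theorem~\ref{sharp}}

We saw in Section~\ref{proof-sep} that property~1 implies property~2. Star-shaped sets are shadow-monotone, so property~2 implies property~3 by Lemma~\ref{no-holes}.

Suppose that $K$ has property~3, and take a point outside $K$ as the origin $o=0$. We test $K$ against the region that is lit from this point. For large $n$ the set
$$
S_n=\{x : |x|\le n,\ \dist([0,x],K)\ge1/n\}
$$
is compact, star-shaped with center $0$, and disjoint from $K$. The complement of $K+(-S_n)$ is connected, unbounded, and contains $0$. Hence for any given $\rho>0$ it contains a vector $-v_n$ of length $\rho$, which means that
$$
(K+v_n)\cap S_n=\emptyset.
$$
Pass to a subsequence with $v_n\to v$. If $y\in K$ and $y+v\notin K_o$, then the segment $[0,y+v]$ is at a positive distance from $K$. Then $y+v_n\in S_n$ for large $n$, which is impossible. So $K+v\subseteq K_o$.

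Using this for a suitable sequence $\rho_k\to0$, we get unit vectors $w_k$ converging to a vector $w$ and satisfying $K+\rho_kw_k\subseteq K_o$. Let $\nu$ be a normal of $K_o$ at a point $z=\lambda y$, where $y\in K$ and $\lambda\ge1$. The points $z+\lambda\rho_kw_k$ lie in $K_o$, so for some fixed $s>0$
$$
|s\nu-\lambda\rho_kw_k|\ge|s\nu|,\quad\text{that is,}\quad 2s\langle\nu,w_k\rangle\le\lambda\rho_k.
$$
In the limit $\langle\nu,w\rangle\le0$. By Lemma~\ref{normals} the unit vector $w$ lies in $W_K(o)$, and $K$ has property~1. \qed

\section{Proof of Theorem~\ref{main}}

Let $K$ and $L$ be shadow-monotone, and let $S$ be star-shaped. For every star-shaped $S'$ the sum $S+S'$ is star-shaped, so $(L+S)+S'$ has no holes. By Theorem~\ref{sharp} the set $L+S$ is shadow-monotone. Lemma~\ref{no-holes} now shows that $K+(L+S)=(K+L)+S$ has no holes. Since $S$ was arbitrary, Theorem~\ref{sharp} implies that $K+L$ is shadow-monotone.

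It remains to construct the neighborhoods of a shadow-monotone set $K$. Let $D$ be a closed ball containing $K$ in its interior, let $0<\epsilon<\dist(K,\partial D)$, and put
$$
X=\{x\in D : \dist(x,K)\ge\epsilon\}.
$$
Take the fields $f_n$ of Lemma~\ref{selection}. By Lemma~\ref{cone}(b), for large $n$ they point strictly into $D$ on $\partial D$, so their flows map $D$ into itself in positive time. We show that one of these flows shrinks $D$ almost onto $K$.

First, there is $T>0$ such that, for all large $n$, no trajectory of $f_n$ stays in $X$ for time $T$. Otherwise we find trajectories of fields $f_{n_j}$, with $n_j\to\infty$, that stay in $X$ for longer and longer times. By the Arzel\`a--Ascoli theorem a subsequence converges, uniformly on bounded intervals, to a Lipschitz curve $x:[0,\infty)\to X$. The difference quotients of this curve are limits of averages of the fields along the trajectories. So Lemma~\ref{selection} and the convexity of $F_K(x(t))$ give $x'(t)\in F_K(x(t))$ wherever the derivative exists. At such a moment $t>0$, Lemma~\ref{cone}(c) gives, for every vector $u$ and for $s\to+0$,
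$$
h_u(x(t-s))=h_u(x(t)-sx'(t))+o(s)\ge h_u(x(t))+o(s).
$$
Thus each Lipschitz function $h_u(x(t))$ is non-increasing, and $h_u$ takes the same value at all limit points $z$ of $x(t)$ as $t\to\infty$. Since
$$
K_z-z=\{u : h_u(z)=0\},
$$
the shadows from all these limit points are translates of each other. So $F_K(z)$ is the same compact convex set for all of them, and it does not contain $0$. Choose a linear function $\xi$ that exceeds $1$ on this set. By compactness of the graph of $F_K$, we have $\xi>1$ on $F_K(x(t))$ for all large $t$. Then $\xi(x(t))\to\infty$, which is impossible in the bounded set $X$.

Second, the distance to $K$ almost does not grow along the flow. Let $y$ be a nearest point of $K$ to $x\in X$, and let $w\in F_K(x)$. Lemma~\ref{cone}(c) with $u=0$ gives $|x-sw-y|\ge|x-y|$ for $s\ge0$, so $\langle w,x-y\rangle\le0$. By Lemma~\ref{selection} and compactness, for large $n$ and all such pairs $x,y$ we have
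$$
\left\langle f_n(x),\frac{x-y}{|x-y|}\right\rangle\le\frac\epsilon T.
$$
Hence, while a trajectory of $f_n$ is in $X$, its distance to $K$ grows at a rate at most $\epsilon/T$.

Fix a large $n$, and let $\Phi$ be the flow of $f_n$ for time $T$. It is a diffeomorphism of $\R^d$ fixing the points of $K$. Every trajectory that starts in $D$ comes within $\epsilon$ of $K$ at some moment in $[0,T]$, so at time $T$ it is within $2\epsilon$ of $K$. Thus $\Phi(D)$ is a smooth closed ball that contains $K$ in its interior and lies in the closed $2\epsilon$-neighborhood of $K$.

If $K$ is a polyhedron, it is a retract of some neighborhood, hence of such a ball, and so it is contractible. Finally, sums of polyhedra are polyhedra. \qed

\section{Proof of Theorem~\ref{plane}}

Orient $\partial K$ anticlockwise. Suppose first that $\aco K\ge-\pi$. By Theorem~\ref{sharp} we only need to consider sources $o\notin\conv K$. By Lemma~\ref{normals} and compactness of the circle, it suffices to show that any finitely many normals $\nu_i$ of $K$, at points $y_i$ satisfying~\eqref{visible}, lie in a closed half-plane.

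A normal can occur only inside an edge or at a convex vertex. In the second case we insert, as in~\cite{kar}, an edge of zero length with this normal; this does not change $\aco K$. The points $y_i$ cut $\partial K$ into open arcs, one of which borders the unbounded component of the complement of $K\cup\bigcup_i[o,y_i]$. Delete this arc, and number the pairs $(y_i,\nu_i)$ in their order along the rest of the boundary. For $i<j$ let $\rho_{ij}$ be the rotation of the boundary from the $i$-th pair to the $j$-th. By assumption $\rho_{ij}\ge-\pi$.

If $y_i=y_j$, then $\rho_{ij}<\pi$. Otherwise the arc from $y_i$ to $y_j$ and the segments $[y_j,o]$, $[o,y_i]$ form a simple closed curve. The interior of $K$ lies outside this curve and to the left of the arc, so the curve has rotation $-2\pi$. By~\eqref{visible}, its turns onto the edge at $y_i$ and off the edge at $y_j$ lie in $[-\pi,0]$. Its turn at $o$ is also at least $-\pi$. Hence $\rho_{ij}\le\pi$. So the angles of the normals $\nu_i$, lifted to $\R$ along the boundary, differ pairwise by at most $\pi$, as required.

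Now suppose that $\aco K<-\pi$. Let the slope angle of $\partial K$ change continuously, passing through the intermediate values at each vertex. After a rotation of the plane, no edge is horizontal, and along some arc this angle decreases from a value greater than $\pi$ to a negative value. Consider the first moment when it equals $0$, and the last earlier moment when it equals $\pi$. They occur at two reflex vertices, joined by an arc $\Gamma$ along which the height strictly increases. Both edges at the lower vertex go upward from it, and the exterior of $K$ lies between them. Both edges at the upper vertex go downward from it, again with the exterior between them.

Let $\Gamma'$ be $\Gamma$ without two very short end pieces, and let $e$ be the horizontal unit vector pointing from $\Gamma$ to the exterior. For small $\eta>0$ the set $L=\Gamma'+[\eta e,2\eta e]$ is a simple polygon disjoint from $K$. Its boundary consists of two horizontal edges, a rising chain and a falling chain, so $\aco L>-\pi$, and $L$ is shadow-monotone by the first part. A translation of $L$ along a ray that does not rise drives its lower end into an edge at the lower vertex. Along a ray that does not fall, its upper end is driven into an edge at the upper vertex. By Theorem~\ref{sep}, $K$ is not shadow-monotone. \qed

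\section{Examples and remarks}
\label{examples}

Krasnoselskii's theorem~\cite{kra} says that a compact set in $\R^d$ is star-shaped if every $d+1$ of its points can be joined to a common point by segments inside the set. For our purposes one point fewer is enough.

\begin{cor}
Suppose that $K\subset\R^d$ has no holes, and that every $d$ of its points can be joined to a common point by segments inside $K$. Then $K$ is shadow-monotone. Hence two disjoint sets of this kind can be separated by a translation, and sums of such sets have no holes.
\end{cor}

\begin{proof}
For $y\in K$ let $V(y)$ be the convex hull of $\{p : [y,p]\subseteq K\}$. Take $o\notin\conv K$, and project the sets $V(y)$ from $o$ to a hyperplane separating $o$ from $K$. By Helly's theorem in dimension $d-1$, some ray from $o$ meets all the sets $V(y)$; let $w$ be its direction. If $\nu$ is a normal of $K$ at $y$ satisfying~\eqref{visible}, then $\langle\nu,p\rangle\le\langle\nu,y\rangle\le\langle\nu,o\rangle$ for all $p\in V(y)$. So $\langle\nu,w\rangle\le0$, and we apply Lemma~\ref{normals} and Theorem~\ref{sharp}.
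\end{proof}

Here is a shadow-monotone polyhedron that is not star-shaped. Put
$$
q=(\tfrac12,0,\dots,0,\tfrac12),\qquad E=\{x : x_d-q_d>10\max_{i<d}|x_i-q_i|\},\qquad K=[-1,1]^d\setminus(E\cup(-E)).
$$
This is a cube with narrow pits in two opposite facets, and it has no holes. From a source $o$ outside the cube with $o_d\ge0$ it casts the same shadow as $[-1,1]^d\setminus E$, which is star-shaped with center $q$. The case $o_d\le0$ is symmetric, so $K$ is shadow-monotone. A center $p$ of $K$ would lie on the inner side of all walls of both pits. This would give $|p_1-\frac12|\le\frac3{20}$ and $|p_1+\frac12|\le\frac3{20}$, which is impossible.

For a polyhedron given by rational linear inequalities, shadow monotonicity is expressed by the sentence
$$
\forall o\notin K\ \ \exists w\ne0\ \ \forall y\in K\ \ \forall t\ge0\ \ \exists\lambda\in[0,1]:\quad o+\lambda(y+tw-o)\in K.
$$
It has $3d+2$ real variables and involves polynomials of degree at most $3$. With a fixed number of variables such sentences are decided in polynomial time by cylindrical algebraic decomposition, see~\cite{bpr}. For polyhedra the criterion is again the best possible one, since a hole of $K+S$ survives when $S$ is replaced by a slightly larger star-shaped polyhedron.

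The criterion also shows why the plane is special. If $o\notin\conv K$ and $0\ne w\in W_K(o)$, then the rays $y+tw$, $y\in K$, project from $o$ to segments with a common end. So the central projections of a shadow-monotone set to hyperplanes are star-shaped. For $d=2$ this holds for every connected set, but for $d\ge3$ it is a strong restriction. In particular, a set lying in a hyperplane of $\R^d$ is shadow-monotone in $\R^d$ only if it is star-shaped.

Finally, for polygons with $\aco K,\aco L>-\pi$ the results of~\cite{kar} show that every point outside $K+L$ is the apex of an angle of measure $\pi+\min\{\aco K,\aco L\}$ missing $K+L$. In $\R^3$ the ray of Lemma~\ref{no-holes} cannot be widened in this manner, even for star-shaped summands. Let
$$
K=\{(t,\epsilon|t|,0) : |t|\le1\},\qquad L=\{(t,0,\epsilon|t|) : |t|\le1\}.
$$
Every point outside either of these sets is the apex of a circular cone of aperture $\pi-O(\epsilon)$ missing that set. Near the origin, $K+L$ contains the boundary of the cone spanned by $(1,\epsilon,0)$, $(1,0,\epsilon)$, $(0,1,1)$ and misses its interior. This cone lies within an angle $O(\epsilon)$ of a plane. So a circular cone missing $K+L$, whose apex is an interior point close enough to the origin, has aperture only $O(\epsilon)$.

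\end{document}
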